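\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{ntt}[lem]{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero, or more generally an infinite perfect field of characteristic different from $2$. We give a short proof of Neshitov's theorem that the graded rings $H_0(\ZZ F(\Delta^\bullet_k,\Gm^{\wedge *}))$ and $K^{MW}_{*\geqslant 0}(k)$ are isomorphic. One explicit homotopy shows that the first ring is generated by rational points and also gives the Steinberg relation. The proof needs no Chow--Witt groups, no transfers in Milnor--Witt $K$-theory and no reduction to extensions of prime degree.
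\end{abstract}

\title[Framed correspondences and Milnor--Witt $K$-theory]{A short proof of Neshitov's theorem on framed correspondences and Milnor--Witt $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Framed correspondences go back to Voevodsky's notes~\cite{Voev}. Garkusha and Panin~\cite{GP} used them to express the zeroth stable homotopy groups of motivic spheres as the groups $H_0(\ZZ F(\Delta^\bullet_k,\Gm^{\wedge n}))$. For fields of characteristic zero Neshitov~\cite{Nesh} constructed an isomorphism of graded rings
\[
K^{MW}_{*\geqslant 0}(k)\cong H_0(\ZZ F(\Delta^\bullet_k,\Gm^{\wedge *})),
\]
and so obtained a new proof of Morel's computation~\cite{Morel}. Druzhinin and Kylling~\cite{DK} extended his argument to perfect fields of odd characteristic; see also~\cite{Dru}.

We reprove this isomorphism in Theorem~\ref{main}. Throughout, $k$ is an infinite perfect field with $\operatorname{char}k\neq2$, for example any field of characteristic zero.

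In the proofs just cited, surjectivity comes from comparing framed transfers with Morel's transfers on $K^{MW}_*$. The comparison, modelled on~\cite[Lecture 5]{MVW}, treats the weights $0$ and $1$ separately and passes to maximal prime-to-$l$ extensions. The Steinberg relation is a second difficulty; in~\cite{Nesh} it takes a cubic curve and repeated transfers from radical extensions. We replace both arguments by the homotopy
\[
q(t)=sy,\qquad y^N+r(t)=0
\]
of Lemma~\ref{key}, where $s$ is the parameter. It lets us lower the degree of a closed point in every weight, and two applications of it give the Steinberg relation.

The construction of the map from $K^{MW}_*(k)$ and its surjectivity are proved from the definitions. For injectivity we quote three theorems, none of which involves framed correspondences: Weil reciprocity, Harder's theorem, and the description of $K_n^{MW}(k)$ as a fiber product. They are stated in Section~\ref{PhiSection}. The last one depends on the Milnor conjecture. It is also an input of~\cite[\S6]{Nesh}, where it identifies the target of the inverse map.

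The closest recent work is that of Ormsby~\cite{Orm}, who treats the weight $n=0$. Corollary~\ref{type}, the proof of Lemma~\ref{moving} by prescribing leading terms, and Lemma~\ref{witt} adapt arguments that appear there in weight zero; for the last of these see also~\cite{SS,KW}. The invariant of Lemma~\ref{milnor} is that of~\cite[Lecture 5]{MVW} and~\cite{Tsy}. The elementary homotopies, the product, the framed transfer, the operator $\eta$ and the map $\Psi$ are essentially those of~\cite{Nesh}. Induction on the degree of a point goes back to Milnor and to Bass and Tate~\cite{BT}, and Calm\`es and Fasel~\cite{CF} use it in weight one for MW-correspondences. The idea of making one coordinate constant near the zeros of another occurs in Druzhinin's version~\cite[\S2]{Dru} of the proof of the Steinberg relation by Hu and Kriz~\cite{HK}. Our contribution is Lemma~\ref{key}, its use in Lemma~\ref{compare}, and the short derivation of the relations in Section~\ref{PsiSection}.

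\subsection*{Framed correspondences}
All schemes are separated and of finite type over $k$.

\begin{dfn}
Let $X$ and $Y$ be smooth. A framed correspondence of level $m$ from $X$ to $Y$ is given by a triple $c=(U,\phi,f)$, where $U$ is \'etale over $\A^m_X$, $\phi=(\phi_1,\ldots,\phi_m)$ is a sequence of regular functions on $U$, and $f\colon U\to Y$ is a morphism. The reduced zero locus $Z$ of $\phi$, called the support, must be finite over $X$, and $Z\to\A^m_X$ must be a closed embedding.
\end{dfn}

Deleting the other points above the image of $Z$ turns $U$ into an \'etale neighborhood of $Z$; we do this without comment. Triples that agree on a common \'etale neighborhood of the support are identified, and $Fr_m(X,Y)$ is the resulting set. We write $x_1,\ldots,x_m$ for the coordinates on $\A^m$. The suspension of $c$ is $\sigma c=(U\times\A^1,(\phi,y),f)$, where $y$ is the new last coordinate.

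\subsection*{Linear framed correspondences}
From now on $Y=\Gm^n$ with $n\geqslant0$. The definition in~\cite{GP,Nesh} amounts to the following presentation.

\begin{dfn}\label{H}
The abelian group $H(Y)=H_0(\ZZ F(\Delta^\bullet_k,Y))$ is generated by the sets $Fr_m(\Spec k,Y)$, $m\geqslant0$, subject to these relations:
\begin{itemize}
\item $c=c_1+c_2$ if the support of $c$ is $Z_1\sqcup Z_2$ and $c_i$ is the restriction of $c$ to a small neighborhood of $Z_i$;
\item $c=\sigma c$;
\item $d_0=d_1$ for the fibers over $0$ and $1$ of any $d\in Fr_m(\A^1,Y)$.
\end{itemize}
The group $H^n=H_0(\ZZ F(\Delta^\bullet_k,\Gm^{\wedge n}))$ is the quotient of $H(Y)$ by the classes for which some component of $f=(f_1,\ldots,f_n)$ is the constant $1$.
\end{dfn}

We call $d$ a homotopy and always denote its parameter by $s$. Equality in $H(Y)$ is written $c\sim c'$. The same group over a finite extension $L$ of $k$ is $H_L(Y)$.

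Sections~\ref{PrelimSection} and~\ref{MultSection} collect elementary operations on correspondences. Section~\ref{MovingSection} reduces every class to framed points, and Section~\ref{LevelOneSection} reduces framed points to rational ones. Section~\ref{PhiSection} defines an invariant $\Phi$ of $H^n$, and Section~\ref{PsiSection} defines the ring homomorphism $\Psi\colon K^{MW}_{*\geqslant0}(k)\to H^*$. The theorem is deduced in Section~\ref{IsoSection}.

\section{Preliminary lemmas}\label{PrelimSection}

\begin{lem}\label{moves}
Let $c=(U,\phi,f)\in Fr_m(\Spec k,Y)$ have support $Z$. The following operations preserve its class in $H(Y)$, where $U$ is shrunk when necessary:
\begin{itemize}
\item[(1)] replacing $f$ by a morphism $f'$ with $f'|_Z=f|_Z$;
\item[(2)] replacing $\phi$ by $M\phi$, where $M$ is a matrix of regular functions with $\det M|_Z=1$;
\item[(3)] replacing $c$ by $(U\times\A^1,(\phi,y-\gamma),f)$, where $\gamma\in k[U]$;
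\item[(4)] composing $U\to\A^m$ with a translation or with an element of $\SL_m(k)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Use $(1-s)f+sf'$ on the open subset of $U\times\A^1$ that it maps into $Y\subseteq\A^n$. This subset contains $Z\times\A^1$.

(2) By additivity we may take $Z=\{z\}$ and $U$ affine. Write $M(z)\in\SL_m(k(z))$ as a product of elementary matrices and lift these to $k[U]$. Then $M$ is a product of elementary matrices and of one matrix equal to the identity at $z$. For each such factor $E$, the matrix $1+s(E-1)$ is invertible on a neighborhood of $\{z\}\times\A^1$. Multiplying the framing by it gives a homotopy with support $\{z\}\times\A^1$.

(3) The framing $(\phi,y-s\gamma)$ defines a homotopy starting at $\sigma c$. Its support is the graph of $s\gamma$ over $Z\times\A^1$.

(4) Translations and elementary matrices are joined to the identity by automorphisms of $\A^m\times\A^1$ over $\A^1$. Compose $U\times\A^1\to\A^m\times\A^1$ with these.
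\end{proof}

\begin{lem}\label{perm}
Applying the same permutation to the coordinates $x_i$ and to the functions $\phi_i$ preserves the class of $c$.
\end{lem}

\begin{proof}
Let $\pi$ be the permutation matrix. By Lemma~\ref{moves}(2),(4) we may apply $\operatorname{diag}(\pi,\det\pi)\in\SL_{m+1}(k)$ to both the coordinates and the framing of $\sigma c$. The substitution $y\mapsto(\det\pi)y$ identifies the result with the suspension of the permuted correspondence.
\end{proof}

\section{Multiplicative structure and transfer map}\label{MultSection}

\subsection*{Multiplicative structure}
The product of $(U,\phi,f)$ and $(U',\phi',f')$ is
\[
(U\times U',(\phi,\phi'),(f,f')).
\]
It respects the relations of Definition~\ref{H} in each variable; for suspension of the first factor this is Lemma~\ref{perm}. It makes $H^*=\bigoplus_{n\geqslant0}H^n$ a graded ring.

\subsection*{Transfer map}
Let $L=k(\alpha)$ be a finite extension. For a correspondence or a homotopy $(U,\phi,f)$ over $L$ put
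\[
\tr_\alpha(U,\phi,f)=(\A^1\times U,(t-\alpha,\phi),f),
\]
where $t$ is a new first coordinate. This is a correspondence or a homotopy over $k$, because $\A^{m+1}_L\to\A^{m+1}_k$ is \'etale and $\alpha\colon\Spec L\to\A^1_k$ is a closed embedding. The construction respects the relations of Definition~\ref{H}, so it gives a homomorphism $\tr_\alpha\colon H_L(Y)\to H(Y)$.

\begin{dfn}
The Jacobian of $c=(U,\phi,f)\in Fr_m(\Spec k,Y)$ is the function $J=\det(\partial\phi_i/\partial x_j)$. We call $c$ \emph{simple} if $J$ has no zero on the support. A \emph{framed point} is a simple correspondence supported at one point $z$. Its \emph{type} is $(k(z),J(z),f(z))$ and its \emph{degree} is $[k(z):k]$. It is \emph{rational} if its degree is~$1$.
\end{dfn}

A simple correspondence is a sum of framed points. The transfer of a framed point is a framed point of the same type, now regarded over $k$.

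\begin{lem}\label{origin}
Let $c=(U,\phi,f)$ be supported at one point $z$, and write $k(z)=L=k(\alpha)$. Then $c\sim\tr_\alpha(c')$, where $c'$ is a correspondence over $L$ supported at the origin, its Jacobian there is $J(z)$, and its map to $Y$ is the constant $f(z)$.
\end{lem}

\begin{proof}
The scheme $U_L$ has a canonical $L$-point above $z$. A small open neighborhood $U'$ of this point is an \'etale neighborhood of $z$. So the triple $(U',\phi,f)$ represents $c$ when read over $k$. Read over $L$, it represents a correspondence $c''$ supported at a rational point. Lemma~\ref{moves}(3) with $\gamma=\alpha$ and Lemma~\ref{perm} give $c\sim\tr_\alpha(c'')$. Now apply Lemma~\ref{moves}(4),(1) to $c''$ over $L$.
\end{proof}

\begin{cor}\label{type}
The class of a framed point depends only on its type $(L,u,a)$, up to $k$-isomorphism.
\end{cor}

\begin{proof}
We may assume that the level is positive. Choose any generator $\alpha$ of $L$ and take $c'$ as in Lemma~\ref{origin}. Its framing vanishes at the origin and has Jacobian $u$ there, so it equals $M\cdot(ux_1,x_2,\ldots,x_m)$ with $\det M(0)=1$. By Lemma~\ref{moves}(2) the framed point is equivalent to $\tr_\alpha(\A^1_L,ux_1,a)$.
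\end{proof}

\section{Moving lemma}\label{MovingSection}

\begin{lem}\label{moving}
The group $H(Y)$ is generated by framed points.
\end{lem}

\begin{proof}
Transfers preserve framed points. By additivity and Lemma~\ref{origin} it is therefore enough, after replacing $k$ by a finite extension, to treat $c=(U,\phi,a)$ supported at the origin of $\A^m$, with $m\geqslant1$ and $a\in Y(k)$ constant.

Let $\mm$ be the maximal ideal of $\mathcal O_{U,0}$, and choose $N$ with $\mm^N\subseteq\mm\cdot(\phi)$. Let $T_i\in k[x_1,\ldots,x_m]$ be the polynomial of degree $<N$ congruent to $\phi_i$ modulo $\mm^N$. Let $V$ be the span of the monomials of degrees $N$ and $N+1$. For $G\in V^m$ put
\[
\psi_i=T_i+G_i+x_i^{N+2},\qquad i=1,\ldots,m.
\]
Near the origin $\psi=M\phi$ with $M(0)=1$. By Lemma~\ref{moves}(2), the germ of $(\A^m,\psi,a)$ at the origin is equivalent to $c$.

At a geometric point $p$ with $x_j(p)\neq0$, the elements $x_j^N,x_j^Nx_1,\ldots,x_j^Nx_m$ of $V$ span all $1$-jets of functions. So for each $p\neq0$ the conditions
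\[
\psi(p)=0,\qquad\det(\partial\psi_i/\partial x_j)(p)=0
\]
define a subset of codimension $m+1$ in $V^m$. As $p$ varies in a space of dimension $m$, these subsets lie in a proper closed subset of $V^m$. Since $k$ is infinite, we can choose a rational $G$ outside it. Then all zeros of $\psi$ other than the origin are simple.

Choose a monic separable $P\in k[t]$ of degree $N+2$. Each polynomial $(1-s)\psi_i+sP(x_i)$ is $x_i^{N+2}$ plus terms of smaller total degree in $x$. The quotient of $k[s,x]$ by these $m$ polynomials is thus spanned over $k[s]$ by the monomials with all exponents at most $N+1$, so they define a homotopy. Its fiber at $1$ is simple. Its fiber at $0$ is equivalent to the sum of $c$ and a simple correspondence.
\end{proof}

\section{Level one correspondences}\label{LevelOneSection}

Let $H_{\leqslant e}\subseteq H(Y)$ be the subgroup generated by the framed points of degree at most $e$. In this section we show that $H(Y)=H_{\leqslant1}$.

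\begin{ntt}
Let $u\in k(t)^\times$ and $g=(g_1,\ldots,g_n)\in(k(t)^\times)^n$. Denote by $S(u,g)$ the finite set of monic irreducible polynomials at which one of $u,g_1,\ldots,g_n$ has a zero or a pole. We also regard it as a closed subset of $\A^1$. For a monic $P\in k[t]$ prime to every member of $S(u,g)$, put
\[
(P\mid u;g)=\text{the class of }(\A^1\setminus S(u,g),\,uP,\,g)\text{ in }H(Y).
\]
The support of this correspondence is the zero set of $P$.
\end{ntt}

\begin{lem}\label{rules}
Let $P$ and $Q$ be monic and prime to $S(u,g)$.
\begin{itemize}
\item[(1)] If $P$ and $Q$ are coprime, then $(PQ\mid u;g)=(P\mid uQ;g)+(Q\mid uP;g)$.
\item[(2)] The class $(P\mid u;g)$ depends on $u$ and $g$ only through their values at the roots of $P$.
\item[(3)] If $\deg P=\deg Q$ and every member of $S(u,g)$ divides $P-Q$, then $(P\mid u;g)=(Q\mid u;g)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is additivity, and (2) follows from Lemma~\ref{moves}(1),(2). In (3), the polynomial $(1-s)P+sQ$ is monic in $t$ and has no zero on $S(u,g)\times\A^1$, so it gives a homotopy.
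\end{proof}

Let $q\in k[t]$ be monic and irreducible, and let $\alpha$ be the class of $t$ in $L=k[t]/(q)$. Any $v\in k(t)^\times$ is uniquely of the form $h(t)q^j$, where $j\in\ZZ$ and $h$ has neither a zero nor a pole at $q$. Put
\[
\tilde v=h(t)y^j\in k(t,y),\qquad v^\flat=h(\alpha)y^j\in L(y).
\]
So $v^\flat$ is the leading monomial of $v$ at $q$. The next lemma replaces all the functions $u,g_1,\ldots,g_n$ by their leading monomials at once.

\begin{lem}\label{key}
Let $r\in k[t]$ be prime to $q$ and divisible by every member of $S(u,g)$ other than $q$. If $\deg r<N\deg q$, then
\[
(q^N+r\mid u;g)=\tr_\alpha\bigl(y^N+r(\alpha)\mid q'(\alpha)u^\flat;\,g^\flat\bigr).
\]
\end{lem}

\begin{proof}
The polynomial $Q=q^N+r$ is monic and prime to $qr$, so the left side is defined. Let $Z\subset\A^2\times\A^1=\Spec k[t,y,s]$ be given by
\[
q(t)=sy,\qquad y^N+r(t)=0.
\]
On $Z$ we have $q(t)^N+s^Nr(t)=0$, which is a monic equation for $t$ over $k[s]$. Also $y$ is integral over $k[t]$. Hence $Z$ is finite over $\A^1$.

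If $y$ or $r(t)$ vanished at a point of $Z$, then both would, and so would $q(t)$. This is impossible because $q$ and $r$ are coprime. Thus $Z$ lies in the open set $U=\{y\,r(t)\neq0\}$. By the hypothesis on $r$, the functions $\tilde u$ and $\tilde g_i$ are units on $U$. We obtain a homotopy of level two,
\[
d=\bigl(U,\ (q(t)-sy,\ \tilde u\cdot(y^N+r(t))),\ \tilde g\bigr).
\]

\emph{The fiber at $s=1$.} Write $y^N-q^N=(y-q)b$ with $b\in k[t,y]$. Near the support the framing is
\[
\begin{pmatrix}0&-1\\ \tilde u/u&\tilde ub\end{pmatrix}
\begin{pmatrix}uQ\\ y-q\end{pmatrix}.
\]
On the support $y=q(t)$, so there the determinant $\tilde u/u$ equals $1$ and $\tilde g=g$. By Lemma~\ref{moves}(1)--(3), the class of $d_1$ is $(Q\mid u;g)$.

\emph{The fiber at $s=0$.} As an \'etale neighborhood of the support, take a small open neighborhood of $\{t=\alpha,\ y^N+r(\alpha)=0\}$ in $\A^2_L$. There the framing is
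\[
\begin{pmatrix}\dfrac{q(t)}{t-\alpha}&0\\[8pt]
\tilde u\,\dfrac{r(t)-r(\alpha)}{t-\alpha}&\dfrac{\tilde u}{q'(\alpha)u^\flat}\end{pmatrix}
\begin{pmatrix}t-\alpha\\[4pt] q'(\alpha)u^\flat\cdot(y^N+r(\alpha))\end{pmatrix}.
\]
At $t=\alpha$ the determinant equals $1$ and $\tilde g=g^\flat$. By Lemma~\ref{moves}(1),(2) and the definition of $\tr_\alpha$, the class of $d_0$ is the right side of the asserted formula.
\end{proof}

\begin{cor}\label{small}
Under the hypotheses of Lemma~\ref{key}, $(q^N+r\mid u;g)\in H_{\leqslant\deg q}$.
\end{cor}

\begin{proof}
The functions $u^\flat$ and $g_i^\flat$ are monomials. By Lemma~\ref{rules}(3) over $L$, we may therefore replace $y^N+r(\alpha)$ by any monic polynomial with the same degree and constant term. There is one with $N$ distinct roots in $L$. Indeed, choose $b_1,\ldots,b_N\in L^\times$ with product $(-1)^Nr(\alpha)$ and with $b_1,\ldots,b_{N-1}$ distinct. Then $\lambda b_1,\ldots,\lambda b_{N-1},\lambda^{1-N}b_N$ are distinct for all but finitely many $\lambda\in L^\times$. So our class is the transfer of a sum of rational framed points over $L$. This is a sum of framed points of degree $\deg q$ over $k$.
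\end{proof}

\begin{lem}\label{compare}
Let $S\supseteq S(u,g)$ be a finite set of monic irreducible polynomials of degree at most $e$. If $A$ and $B$ are monic, of the same degree and prime to $S$, then
\[
(A\mid u;g)\equiv(B\mid u;g)\pmod{H_{\leqslant e}}.
\]
\end{lem}

\begin{proof}
We use induction on the number of members of $S$ that do not divide $A-B$, allowing $A$, $B$ and $u$ to vary. If there are none, Lemma~\ref{rules}(3) applies. Otherwise let $q$ be one of them, and let $h$ be the product of all members of $S\setminus\{q\}$. For large $N$ put
\[
Q_A=q^N+hAB^2,\qquad Q_B=q^N+hA^2B.
\]
These polynomials are monic and prime to $qhAB$. Since $Q_A\equiv q^N$ modulo $A$, Lemma~\ref{rules}(1),(2) gives
\[
(AQ_A\mid uq^{-N};g)=(A\mid u;g)+(Q_A\mid uq^{-N}A;g).
\]
The last term lies in $H_{\leqslant e}$ by Corollary~\ref{small} with $r=hAB^2$. By symmetry, $(BQ_B\mid uq^{-N};g)\equiv(B\mid u;g)$ as well. Finally,
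\[
AQ_A-BQ_B=q^N(A-B),
\]
so the induction hypothesis applies to $AQ_A$, $BQ_B$ and $uq^{-N}$.
\end{proof}

\begin{prop}\label{rational}
The group $H(Y)$ is generated by rational framed points.
\end{prop}

\begin{proof}
By Lemma~\ref{moving} and induction, it suffices to show that a framed point of degree $e+1\geqslant2$ lies in $H_{\leqslant e}$. Let its type be $(L,v,a)$, and write $L=k[t]/(P)$ with $P$ monic. Represent $v/P'$ and $a_1,\ldots,a_n$ by polynomials $u$ and $g_1,\ldots,g_n$ of degree at most $e$. By Corollary~\ref{type} the class of the point is $(P\mid u;g)$.

All members of $S(u,g)$ have degree at most $e$. Choose a monic $B$ of degree $e+1$, prime to $S(u,g)$, whose roots are distinct and lie in $k$. Then $(B\mid u;g)\in H_{\leqslant1}$, and Lemma~\ref{compare} gives $(P\mid u;g)\in H_{\leqslant e}$.
\end{proof}

\section{The map $\Phi$}\label{PhiSection}

Let $\Lambda$ be the graded ring freely generated by a central element $\eta$ of degree $-1$ and symbols $[a]$, $a\in k^\times$, of degree $1$. The ring $K^{MW}_*(k)$ of~\cite{Morel} is the quotient of $\Lambda$ by the ideal generated by
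\begin{equation}\label{relators}
[a][1-a]\quad(a\neq1),\qquad[ab]-[a]-[b]-\eta[a][b],\qquad\eta(2+\eta[-1]).
\end{equation}
Put $\la u\ra=1+\eta[u]$. Since $\eta[u]=\la u\ra-1$ and $\la u\ra\la v\ra=\la uv\ra$, the elements $\la u\ra[a_1]\cdots[a_n]$ generate $K_n^{MW}(k)$ for $n\geqslant0$. In the Witt ring $W(k)$, the symbol $\la u\ra$ denotes the form of rank one with coefficient $u$.

\subsection*{Three known results}
The first is due to Morel~\cite{MorelI}; see~\cite[Theorem 5.4]{GSZ}. Other sign conventions for Pfister forms change the second component by $(-1)^n$.

\begin{thm}\label{pullback}
For $n\geqslant0$ there is an injective homomorphism $\iota\colon K_n^{MW}(k)\to K_n^M(k)\times W(k)$ with
\[
\iota(\la u\ra[a_1]\cdots[a_n])=\Bigl(\{a_1,\ldots,a_n\},\ \la u\ra\prod_{i=1}^n(\la a_i\ra-1)\Bigr).
\]
Its image is the fiber product of $K_n^M(k)$ and $I^n(k)$ over $I^n(k)/I^{n+1}(k)$.
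\end{thm}

\begin{thm}[Weil reciprocity, {\cite[Proposition 7.4.4]{GS}}]\label{weil}
Let $C$ be a connected smooth projective curve over $k$ and $\xi\in K^M_{n+1}(k(C))$. Then $\sum_xN_{k(x)/k}(\partial_x\xi)=0$ in $K_n^M(k)$, where $x$ runs over the closed points of $C$.
\end{thm}

\begin{thm}[Harder, {\cite[Theorem VII.3.13]{Lam}}]\label{harder}
Every unimodular symmetric bilinear form on a finite free $k[s]$-module is extended from $k$.
\end{thm}

\subsection*{Map construction}
Let $R$ be $k$ or $k[s]$, and let $(U,\phi,f)\in Fr_m(\Spec R,Y)$ have support $Z$. We may assume that $U=\Spec B$ is affine. Indeed, by Zariski's main theorem $U$ is open in a scheme finite over $\A^m_R$. The set $Z$ is closed in that affine scheme, so some principal open subset contains $Z$ and lies in $U$.

The algebra $A=B/(\phi)$ is finite over $R$, and $B$ is regular of dimension $m+\dim R$. Hence $\phi$ is a regular sequence at each closed point of $Z$, and $A$ is Cohen--Macaulay of pure dimension $\dim R$. It follows that $A$ is torsion-free over $R$, and so free.

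For a correspondence $c$ over $R=k$ put
\[
\mu(c)=\sum_{z\in Z}\length(A_z)\,N_{k(z)/k}\{f_1(z),\ldots,f_n(z)\}\in K_n^M(k).
\]

\begin{lem}\label{milnor}
The map $\mu$ induces a homomorphism $H^n\to K_n^M(k)$.
\end{lem}

\begin{proof}
Clearly $\mu$ is additive, is unchanged by suspension, and vanishes if some $f_i=1$. Let $d$ be a homotopy, with algebra $A$ over $k[s]$. Let $C_j$ be the normalizations of the irreducible components of its support, and let $m_j$ be their multiplicities in $\Spec A$. For $i=0,1$ the element $s-i$ is not a zero divisor in $A$. So at a point $z$ with $s(z)=i$ the usual length formula~\cite[Lemma A.2.7, Example 1.2.3]{Ful} reads
\[
\length(A_z/(s-i))=\sum_jm_j\sum_{x\in C_j,\ x\mapsto z}\ord_x(s-i)\,[k(x):k(z)].
\]
On symbols defined over $k(z)$ we have $N_{k(x)/k}=[k(x):k(z)]\,N_{k(z)/k}$. Therefore
\[
\mu(d_0)-\mu(d_1)=\sum_jm_j\sum_{x\in C_j}\ord_x\Bigl(\frac{s}{s-1}\Bigr)N_{k(x)/k}\{f_1(x),\ldots,f_n(x)\}.
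\]
Apply Theorem~\ref{weil} to $\{s/(s-1),f_1,\ldots,f_n\}$ on the smooth completion of $C_j$. Since $C_j$ is finite over $\A^1$, the function $s$ has a pole at each added point. There $s/(s-1)$ takes the value $1$, so the residue vanishes. Thus each inner sum is zero.
\end{proof}

The second invariant comes from the Scheja--Storch form~\cite{SS}. We include a construction of this form, since we need it for \'etale neighborhoods.

\begin{lem}\label{witt}
There is a homomorphism $w\colon H^n\to W(k)$ whose value on a rational framed point of type $(k,u,a)$ is $\la u\ra\prod_i(\la a_i\ra-1)$.
\end{lem}

\begin{proof}
Keep the notation $R,B,A$, and put $A^\vee=\Hom_R(A,R)$. Let $\mathfrak a\subset R[x]$ be the ideal of $Z$. As $U$ is an \'etale neighborhood of $Z$, we have $R[x]/\mathfrak a^N=B/\mathfrak a^NB$ for all $N$. A power of $\mathfrak a$ kills $A$ and $A^\vee$, so
\[
B\otimes_{R[x]}A=A,\qquad B\otimes_{R[x]}A^\vee=A^\vee.
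\]
The $B$-module $A$ has two finite free resolutions of length $m$. One is the Koszul complex $K$ of $\phi$ on $B$. The other is the Koszul complex $K'$ of the elements $x_i\otimes1-1\otimes x_i$ on $B\otimes_RA$. It arises from the Koszul resolution of $A$ over $A[x]$ by the flat base change $R[x]\to B$.

A chain map $\kappa\colon K\to K'$ over the identity of $A$ is a homotopy equivalence, unique up to homotopy. Applying $\Hom_B(-,B)$ and taking cohomology in degree $m$ gives a canonical $A$-linear isomorphism
\[
\theta\colon A^\vee\to A,\qquad\theta(\ell)=(1\otimes\ell)(\kappa_m(1))\bmod(\phi).
\]
Put $\lambda=\theta^{-1}(1)$. It is a basis of the $A$-module $A^\vee$. So for every $v\in A^\times$ the symmetric form $\beta(v)\colon(b,b')\mapsto\lambda(vbb')$ on the $R$-module $A$ is unimodular.

The map $\kappa$ remains a chain map over the identity under each of the following operations:
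\begin{itemize}
\item refining $U$, or setting $s=0$ or $s=1$;
\item tensoring over $R$ with the Koszul complex of $y$ on $R[y]$;
\item restricting to a neighborhood of an open and closed part of $Z$ and projecting $A$ to the corresponding factor.
\end{itemize}
Hence the forms $\beta(v)$ do not depend on $U$, commute with taking fibers, are unchanged by suspension, and split orthogonally when the support splits. For $R=k$ put
\[
w(c)=\sum_{T\subseteq\{1,\ldots,n\}}(-1)^{n-|T|}\,\beta\Bigl(\prod_{i\in T}f_i\Bigr)\in W(k).
\]
This is additive and invariant under suspension. Theorem~\ref{harder}, applied to each term, gives $w(d_0)=w(d_1)$ for every homotopy $d$. If some $f_i=1$, the terms cancel in pairs. So $w$ is defined on $H^n$.

By Corollary~\ref{type} it remains to evaluate $w$ on $(\A^1,ux_1,a)$. Here $A=k$ and we can take $\kappa_0=1$, $\kappa_1=u$. Then $\lambda(1)=u^{-1}$ and $\beta(v)=\la u^{-1}v\ra=\la uv\ra$, which gives the stated value.
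\end{proof}

\begin{dfn}
Put $\Phi=(\mu,w)\colon H^n\to K_n^M(k)\times W(k)$.
\end{dfn}

\section{The map from Milnor--Witt $K$-theory}\label{PsiSection}

\begin{ntt}\label{symbols}
For $u,a\in k^\times$ let $\la u\ra\in H^0$ be the class of the framing $ut$ on $\A^1$, and let $[a]\in H^1$ be the class of $(\Gm,t-a,\mathrm{id})$. Put $\delta_a=\la a\ra-1\in H^0$.
\end{ntt}

Jacobians multiply under products. So by Corollary~\ref{type} a rational framed point of type $(k,u,(a_1,\ldots,a_n))$ has class $\la u\ra[a_1]\cdots[a_n]$, and
\[
\la1\ra=1,\qquad\la u\ra\la v\ra=\la uv\ra,\qquad\la u\ra[a]=[a]\la u\ra.
\]
By Lemma~\ref{moves}(1), a correspondence vanishes in $H^n$ if some $f_i$ equals $1$ on its support. In particular $[1]=0$. All equalities in the next four statements are in~$H^*$.

\subsection*{The Steinberg relation}

\begin{lem}\label{steinberg}
For $a\in k\setminus\{0,1\}$ we have $[a][1-a]=0$.
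\end{lem}

\begin{proof}
Put $g=(t,1-t)$. For $q=t$ we have $g^\flat=(y,1)$, and for $q=t-1$ we have $g^\flat=(1,-y)$. So $(q^N+r\mid u;g)$ vanishes in $H^2$ whenever Lemma~\ref{key} applies with one of these two choices of $q$. Let
\[
Q=t^3+a^{-2}(1-t)(t-a),\qquad P=(t-a)Q.
\]
Then $Q(a)=a^3$, $P(0)=1$ and $P(1)=1-a$. Lemma~\ref{rules}(1),(2) gives
\[
(P\mid t^{-3};g)=[a][1-a]+(Q\mid t^{-3}(t-a);g).
\]
The last term vanishes by Lemma~\ref{key} with $q=t$ and $N=3$. The polynomial $r=P-(t-1)^4$ has degree less than $4$, is divisible by $t$, and is prime to $t-1$. So the left side vanishes by Lemma~\ref{key} with $q=t-1$ and $N=4$.
\end{proof}

\begin{cor}\label{lower}
For $a\in k\setminus\{0,1\}$ we have $\delta_a[1-a]=0$ and $\delta_a\delta_{1-a}=0$.
\end{cor}

\begin{proof}
For correspondences of positive level with target $\Gm\times Y$ consider the rule
\[
(U,\phi,(f_0,f))\mapsto(U,(f_0\phi_1,\phi_2,\ldots,\phi_m),f)-(U,\phi,f).
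\]
It respects all relations of Definition~\ref{H}, so it defines a homomorphism $\eta\colon H^{n+1}\to H^n$. This sends $\la u\ra[a_0][a_1]\cdots[a_n]$ to $\la u\ra\delta_{a_0}[a_1]\cdots[a_n]$. Apply it once, and then again, to Lemma~\ref{steinberg}.
\end{proof}

\subsection*{The remaining relations}

\begin{lem}\label{log}
For $a,b\in k^\times$ we have $[ab]=[a]+\la a\ra[b]$.
\end{lem}

\begin{proof}
Let $u=vt^j$ with $v\in k^\times$ and $j\in\ZZ$. Let $P$ be monic of degree $e\geqslant1$ with $P(0)=(-1)^eb$. We claim that
\begin{equation}\label{norm}
(P\mid u;t)=\la(-1)^{e-1}u(b)\ra[b].
\end{equation}
By Lemma~\ref{rules}(3) we may take $P=(t-1)^{e-1}(t-b)$. The part supported at $1$ vanishes in $H^1$, so for $b=1$ both sides are zero. For $b\neq1$ the remaining part is $\la(b-1)^{e-1}u(b)\ra[b]$, and $\la1-b\ra[b]=[b]$ by Corollary~\ref{lower}. This proves the claim.

Now take $Q=t^3+(b/a)(t-a)$. We have $Q(a)=a^3$ and $Q(0)=-b$, and $t^{-3}(t-a)=-a/b$ at the roots of $Q$. Lemma~\ref{rules}(1),(2) gives
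\[
((t-a)Q\mid t^{-3};t)=[a]+(Q\mid-a/b;t).
\]
By~\eqref{norm} this means that, for all $a,b\in k^\times$,
\[
\la-(ab)^{-3}\ra[ab]=[a]+\la-a/b\ra[b].
\]
Setting $b=1$ gives $\la-a^{-3}\ra[a]=[a]$ for every $a$, so the left side always equals $[ab]$. Setting $a=1$ then gives $\la-1/b\ra[b]=[b]$, so the right side always equals $[a]+\la a\ra[b]$.
\end{proof}

\begin{lem}\label{hyp}
For $a\in k^\times$ we have $(1+\la-1\ra)\delta_a=0$.
\end{lem}

\begin{proof}
The framing $t(t-a)$ on $\A^1$ has class $\la-a\ra+\la a\ra$. By Lemma~\ref{rules}(3) with $n=0$ and $u=1$, this class does not depend on $a$.
\end{proof}

\subsection*{Construction of $\Psi$}

\begin{prop}\label{psi}
There is a homomorphism of graded rings $\Psi\colon K^{MW}_{*\geqslant0}(k)\to H^*$ with $\Psi(\la u\ra)=\la u\ra$ and $\Psi([a])=[a]$.
\end{prop}

\begin{proof}
The monomials $\eta^j[a_1]\cdots[a_l]$ with $j\leqslant l$ form a basis of $\Lambda_{\geqslant0}$. Send such a monomial to the product obtained from $[a_1]\cdots[a_l]\in H^*$ by replacing $j$ of the factors $[a_i]$ with $\delta_{a_i}$. By Lemma~\ref{log},
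\[
\delta_a[b]=[ab]-[a]-[b]=[a]\delta_b,
\]
so the choice of the $j$ factors does not matter. We thus get a ring homomorphism $\Lambda_{\geqslant0}\to H^*$.

The kernel of $\Lambda_{\geqslant0}\to K^{MW}_{*\geqslant0}(k)$ is spanned by the elements $\eta^j\omega\rho\omega'$ of nonnegative degree, where $\rho$ is listed in~\eqref{relators} and $\omega,\omega'$ are words in the symbols $[a]$. If $\rho=\eta(2+\eta[-1])$, one of these words is nonempty, and we attach an adjacent letter to $\rho$. Now distribute $\eta^j$ among the three factors so that each has nonnegative degree. The middle factor is then one of
\begin{gather*}
\eta^i[a][1-a]\quad(i=0,1,2),\qquad\eta^i([ab]-[a]-[b]-\eta[a][b])\quad(i=0,1),\\
[a]\eta(2+\eta[-1]),\qquad\eta(2+\eta[-1])[a].
\end{gather*}
The first family maps to zero by Lemma~\ref{steinberg} and Corollary~\ref{lower}. The second does so by Lemma~\ref{log} and the identity $\la ab\ra=\la a\ra\la b\ra$. The last two elements map to zero by Lemma~\ref{hyp}.
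\end{proof}

\section{Isomorphism}\label{IsoSection}

\begin{thm}\label{main}
Let $k$ be an infinite perfect field of characteristic different from $2$, for example a field of characteristic zero. Then
\[
\Psi\colon K^{MW}_{*\geqslant0}(k)\to H_0(\ZZ F(\Delta^\bullet_k,\Gm^{\wedge *}))
\]
is an isomorphism of graded rings. When $K_n^{MW}(k)$ is identified with its image under $\iota$, the inverse of $\Psi$ is $\Phi$.
\end{thm}

\begin{proof}
The map $\Psi$ sends the generator $\la u\ra[a_1]\cdots[a_n]$ to the rational framed point of type $(k,u,(a_1,\ldots,a_n))$. So $\Psi$ is surjective by Proposition~\ref{rational}. The definition of $\mu$ and Lemma~\ref{witt} show that $\Phi\circ\Psi=\iota$ on these generators. Since $\iota$ is injective by Theorem~\ref{pullback}, so is $\Psi$, and $\Phi=\iota\circ\Psi^{-1}$.
\end{proof}

\begin{rem}
The classes $\la u\ra$ and $[a]$ of Notation~\ref{symbols} are denoted $\la ux\ra$ and $[x-a]$ in~\cite{Nesh}. Hence $\Psi$ is the map constructed there, and its inverse is the map called $\Phi$ there.
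\end{rem}

\end{document}
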